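\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Weak stability of $L_1$ preduals]{An elementary proof of the characterization of $L_1$ preduals with a weak stable unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-P\'erez and Medina proved that the unit ball of a real or complex predual of $L_1(\mu)$ is weak stable exactly when $\mu$ is purely atomic. We give a short proof of both implications. It is the same for both scalar fields and relies only on the theorems of Goldstine, Mazur, Banach--Alaoglu and Krein--Milman. An explicit rescaling in $\ell_\infty(\Gamma)$, followed by iteration, takes the place of the Lazar--Lindenstrauss selection theorem, and an extreme point argument gives the converse.
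\end{abstract}

\maketitle

\section{Introduction}

Stability of a convex set $C$ in a topological vector space means that $(x,y)\mapsto\frac{x+y}{2}$ is an open map from $C\times C$ onto $C$. The notion was first studied in connection with the barycentre map and with extremal operators \cite{OB,CP}. The closed unit ball $B_X$ of a Banach space $X$ is called \emph{weak stable} when it is stable in the relative weak topology. Thus the requirement is that $\frac{O_1+O_2}{2}$ be relatively weakly open in $B_X$ whenever $O_1$ and $O_2$ are.

By \cite{AL,HKP,ABHLP}, the ball of $C_0(K)$ is weak stable precisely for scattered $K$. For general $L_1$ preduals, L\'opez-P\'erez, Mart\'in and Rueda Zoca \cite[Theorem 4.7]{LMR} showed in the real case that weak stability forces the measure to be purely atomic. In the other direction, Becerra Guerrero and Fern\'andez-Polo \cite[Theorem 2.7]{BF} proved that preduals of $\ell_1(\Gamma)$ have property $\overline{\rm P1}$: each point of a convex combination of slices of $B_X$ has a relative weak neighbourhood inside the \emph{norm closure} of that combination. Haller \cite[Proposition 4.1]{Ha} has recently shown that $\overline{\rm P1}$ does not imply weak stability in general.

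The full characterization is due to L\'opez-P\'erez and Medina \cite[Theorem 2.3]{LM}: a real or complex predual of $L_1(\mu)$ has a weak stable unit ball if and only if $\mu$ is purely atomic. Theirs is the only proof we know of. For sufficiency it applies the selection theorem of Lazar and Lindenstrauss \cite[Theorem 2.2]{LL}, or its complex version \cite{Ol}, to a multivalued map on $B_{X^*}$ with prescribed values on a face, and then uses the Krein--\v{S}mulian theorem. For necessity it quotes \cite{LMR} after a reduction to localizable measures, and leaves the complex case to the reader.

In Section 2 we prove this theorem without any of those tools, and without the structure theory of $L_1$ preduals. For sufficiency, we need to write a given $y\in B_X$ as the midpoint of two points $y\pm v$ of $B_X$, with finitely many coordinates of $v$ almost prescribed. Goldstine's and Mazur's theorems provide $u\in X$ with the right coordinates and with $\|y\pm u\|^2\le 1+\ep^2$. Multiplying $u$ by the function
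\[
\frac{1-|y|^2}{1-|y|^2+\ep^2}
\]
removes the excess $\ep^2$ and moves $u$ by at most $\ep$. The product lies only in $X^{**}$, but we can return to $X$ with an excess as small as we like, and repeat. For necessity, we show that an extreme point of a finite-codimensional section of $B_{X^{**}}$ is unimodular wherever $\mu$ has no atoms, which keeps it away from the mean of two opposite slices. Section 3 records a consequence for the norm topology.

The ingredients have a history. Splitting a point coordinatewise in $X^{**}$ and returning to $X$ by Goldstine's and Mazur's theorems is the method of \cite{BF}. Lemma \ref{balls} is a well known form of local reflexivity for balls (compare \cite{Li64}). Passing from approximate to exact intersections of balls by iteration goes back to Aronszajn and Panitchpakdi \cite{AP}, and Lemma \ref{correction}, which we prove directly, is a special intersection property of the kind established for $L_1$ preduals by Lindenstrauss \cite{Li64} and Hustad \cite{Hu}. The extreme point argument is the one in Lindenstrauss' proof of Lyapunov's theorem \cite{Li66}, and pairs of slices were used to rule out nonatomic measures in \cite{HKP,LMR}. Our contribution is to show that these devices, with the rescaling above, give the whole theorem.

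Banach spaces are real or complex, and $X$ is regarded as a subspace of $X^{**}$. A slice is a nonempty intersection of $B_X$ with an open half-space. A formula containing $\pm$ is asserted for both signs. A measure $\mu$ is \emph{purely atomic} if each set of finite positive measure contains an atom. In that case $L_1(\mu)$ is isometric to $\ell_1(\Gamma)$, where $\Gamma$ is the set of atoms of finite measure modulo null sets. When $X^*=\ell_1(\Gamma)$, we view the elements of $X\subset X^{**}=\ell_\infty(\Gamma)$ as functions on $\Gamma$. Finitely supported vectors are dense in $\ell_1(\Gamma)$, so the weak topology of $B_X$ is then the topology of pointwise convergence on $\Gamma$.

Finally, we recall why midpoints suffice in the definition. This known fact (see \cite{OB,CP}) is used only in Corollary \ref{equivalence}.

\begin{lemma}\label{weights}
If $B_X$ is weak stable, then every convex combination $\sum_{i=1}^n\lambda_iO_i$ of relatively weakly open subsets of $B_X$ is relatively weakly open.
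\end{lemma}

\begin{proof}
By induction this holds for averages of $2^k$ sets, hence for convex sets with dyadic weights. In general, let $x=\sum\lambda_ix_i$ with $x_i\in O_i$ and $\lambda_i>0$. Choose $\eta\in(0,1)$, convex relatively weakly open sets $V_i\ni x_i$ with $(V_i+2\eta B_X)\cap B_X\subset O_i$, and dyadic rationals $\alpha_i\in((1-\eta)\lambda_i,\lambda_i)$. The relatively weakly open set
\[
\textstyle\sum\alpha_iV_i+\big(1-\sum\alpha_i\big)B_X=\sum\big(\alpha_iV_i+(\lambda_i-\alpha_i)B_X\big)
\]
contains $x$ and is contained in $\sum\lambda_iO_i$.
\end{proof}

\section{Purely atomic preduals of $L_1$}

Two lemmas precede the theorem. The first is Goldstine's theorem for several balls at once, and it holds in every Banach space.

\begin{lemma}\label{balls}
Let $x_1,\dots,x_n\in X$ and $w\in X^{**}$ satisfy $\|w-x_i\|<r_i$ for all $i$. Then every $w^*$-neighbourhood $N$ of $w$ contains a point $u\in X$ with $\|u-x_i\|<r_i$ for all $i$.
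\end{lemma}

\begin{proof}
We may take $N$ convex. Choose $\eta>0$ with $\|w-x_i\|<r_i-\eta$ for all $i$, and put $B_i=x_i+(r_i-\eta)B_X$. By Goldstine's theorem, $w$ lies in the $w^*$-closure of $N\cap X$ and in that of each $B_i$. Hence $0$ lies in the weak closure of the convex set
\[
\{(u-b_1,\dots,u-b_n): u\in N\cap X,\ b_i\in B_i\}\subset X^n.
\]
By Mazur's theorem it lies in the norm closure. So there are $u\in N\cap X$ and $b_i\in B_i$ with $\|u-b_i\|<\eta$ for all $i$, and this $u$ works.
\end{proof}

The second lemma turns an approximate splitting of a point of $B_X$ into an exact one.

\begin{lemma}\label{correction}
Suppose that $X^*=\ell_1(\Gamma)$. Let $y\in B_X$, $u\in X$ and $\ep>0$ satisfy $\|y\pm u\|^2\le1+\ep^2$. Then there is $v\in X$ with $\|y\pm v\|\le1$ and $\|v-u\|\le4\ep$.
\end{lemma}

\begin{proof}
We compute pointwise in $X^{**}=\ell_\infty(\Gamma)$. Put
\[
s=1-|y|^2,\qquad t=\frac{s}{s+\ep^2},\qquad w=tu.
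\]
Since $0\le t\le1$ and $y\pm w=(1-t)y+t(y\pm u)$, convexity of $|\cdot|^2$ gives
\[
|y\pm w|^2\le(1-t)|y|^2+t(1+\ep^2)=|y|^2+t(s+\ep^2)=1.
\]
The parallelogram law gives $|y|^2+|u|^2\le1+\ep^2$, that is, $|u|^2\le s+\ep^2$. Therefore
\[
|w-u|=\frac{\ep^2|u|}{s+\ep^2}\le\frac{\ep^2}{\sqrt{s+\ep^2}}\le\ep.
\]
Thus $\|y\pm w\|\le1$ and $\|w-u\|\le\ep$. Lemma \ref{balls}, with centres $y$, $-y$ and $u$, yields $u_1\in X$ such that
\[
\|y\pm u_1\|^2\le1+(\ep/2)^2,\qquad\|u_1-u\|\le2\ep.
\]
So the hypothesis holds again with $(u_1,\ep/2)$ in place of $(u,\ep)$. Repeating the step, we get $u_0=u,u_1,u_2,\dots$ in $X$ with $\|y\pm u_n\|^2\le1+(2^{-n}\ep)^2$ and $\|u_{n+1}-u_n\|\le2^{1-n}\ep$. Take $v=\lim u_n$.
\end{proof}

We can now prove the theorem of L\'opez-P\'erez and Medina.

\begin{theorem}\label{main}
For a real or complex Banach space $X$ whose dual is isometric to $L_1(\mu)$, weak stability of $B_X$ is equivalent to $\mu$ being purely atomic.
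\end{theorem}

\begin{proof}
\emph{Necessity.} Suppose that a set $A$ with $0<\mu(A)<\infty$ contains no atom. Splitting $L_1(\mu)$ over $A$ and its complement, we have $X^{**}=L_\infty(A)\oplus_\infty Z$ for some space $Z$. Write $w_A$ for the first component of $w\in X^{**}$. Let $f=\chi_A/\mu(A)$, a norm one element of $X^*$, and put
\[
S=\{x\in B_X:\re f(x)>1/2\},\qquad C=\frac{S+(-S)}{2}.
\]
We claim that
\begin{equation}\label{claim}
\overline{C}\text{ contains no nonempty relatively weakly open subset of }B_X.
\end{equation}
Since $C$ is a nonempty mean of two slices, this shows that $B_X$ is not weak stable.

Assume that $\overline C$ contains $W=\{x\in B_X:|g_j(x-x_0)|<1,\ 1\le j\le n\}$, where $x_0\in B_X$ and $g_j\in X^*$. By the Krein--Milman theorem, the nonempty $w^*$-compact convex set
\[
K=\{z\in B_{X^{**}}:z(g_j)=g_j(x_0),\ 1\le j\le n\}
\]
has an extreme point $w$. Then $|w_A|=1$ almost everywhere on $A$. Otherwise $|w_A|\le1-\eta$ on a set $E\subset A$ of positive measure, for some $\eta>0$. As $E$ contains no atom, $L_\infty(E)$ is infinite-dimensional, so it contains an element $h$ of norm $\eta$ that annihilates $g_1,\dots,g_n$. This gives $w\pm h\in K$, which is impossible.

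By Goldstine's theorem, $w$ lies in the $w^*$-closure of $W$, hence in that of $C$. The $w^*$-closure $T$ of $S$ is $w^*$-compact, so $\frac{T-T}{2}$ is $w^*$-closed and $w=\frac{a-b}{2}$ with $a,b\in T$. Scalars of modulus one are extreme in the scalar unit ball, so $a_A=w_A=-b_A$. Thus $a(f)=-b(f)$, although both numbers have real part at least $1/2$. This contradiction proves \eqref{claim}.

\smallskip
\emph{Sufficiency.} Let $X^*=\ell_1(\Gamma)$, let $O_+$ and $O_-$ be relatively weakly open in $B_X$, and let $x\in\frac{O_++O_-}{2}$. Pick $d\in X$ with $x\pm d\in O_\pm$. There are a finite set $F\subset\Gamma$ and $\ep>0$ such that
\begin{equation}\label{nbhd}
\{z\in B_X:|z-(x\pm d)|<6\ep\text{ on }F\}\subset O_\pm.
\end{equation}
The set
\[
U=\{y\in B_X:|y-x|<\ep\text{ and }|y\pm d|^2<1+\ep^2\text{ on }F\}
\]
is relatively weakly open and contains $x$. We show that $U\subset\frac{O_++O_-}{2}$.

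Let $y\in U$. Since $F$ is finite and $|y|\le1$, the element $w=\chi_Fd$ of $X^{**}$ satisfies $\|y\pm w\|^2<1+\ep^2$. By Lemma \ref{balls} there is $u\in X$ with $\|y\pm u\|^2<1+\ep^2$ and $|u-d|<\ep$ on $F$. By Lemma \ref{correction} there is $v\in X$ with $y\pm v\in B_X$ and $\|v-u\|\le4\ep$. On $F$ we have
\[
|(y\pm v)-(x\pm d)|\le|y-x|+|v-u|+|u-d|<6\ep.
\]
So $y\pm v\in O_\pm$ by \eqref{nbhd}, and $y$ is the midpoint of these two points.
\end{proof}

Because \eqref{claim} concerns the closure of $C$, the same proof gives the equivalences of \cite[Corollary 2.4]{LM} over both fields.

\begin{corollary}\label{equivalence}
For a real or complex predual $X$ of $L_1(\mu)$, each of the following conditions holds exactly when $\mu$ is purely atomic:
\begin{enumerate}
\item[i)] all convex combinations of relatively weakly open subsets of $B_X$ are relatively weakly open;
\item[ii)] the same is true of all convex combinations of slices of $B_X$;
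\item[iii)] no convex combination of slices of $B_X$ has empty relative weak interior;
\item[iv)] no convex combination of nonempty relatively weakly open subsets of $B_X$ has empty relative weak interior;
\item[v)] $X$ has property $\overline{\rm P1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mu$ is purely atomic, then i) follows from Theorem \ref{main} and Lemma \ref{weights}, and i) implies the other conditions. If it is not, the set $C$ in \eqref{claim} violates all five.
\end{proof}

\section{Relationship with norm stability}

The proof of Lemma \ref{correction} uses only pointwise operations in $X^{**}$, and they make equally good sense in a space $C(K)$. The bidual of any $L_1$ predual is isometric to $C(K)$ for some compact Hausdorff space $K$ (see \cite{La}), so the lemma holds for all $L_1$ preduals. This gives norm stability with a uniform estimate. For real scalars, norm stability itself is known from \cite{CP}.

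\begin{proposition}
Let $X$ be a real or complex $L_1$ predual, and let $x\pm d\in B_X$. If $y\in B_X$ and $\|y-x\|\le\delta$, where $0<\delta\le1$, then there is $v\in X$ with $y\pm v\in B_X$ and $\|v-d\|\le7\sqrt\delta$. In particular, $B_X$ is stable for the norm topology.
\end{proposition}

\begin{proof}
We have $\|y\pm d\|^2\le(1+\delta)^2\le1+3\delta$. Apply Lemma \ref{correction} with $u=d$ and $\ep=\sqrt{3\delta}$.
\end{proof}

\end{document}
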